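# A minimal surface of general type with $p_g=0$, $K^2=5$ and $\pi_1=\mathbb Z/2\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complex surface with ample canonical class, $p_g=0$, $K^2=5$ and fundamental group $\mathbb Z/2\mathbb Z$. Such surfaces were previously known for $K^2\le 4$. The universal cover is a simply connected surface with $p_g=1$ and $K^2=10$. The surface is a $\mathbb Q$-Gorenstein smoothing of an explicit rational surface with two Wahl singularities. The obstruction space of this rational surface is nonzero, but it has no invariants under an involution exchanging the two singular points.

## 1. Introduction

We work over $\mathbb C$, and $\pi_1$ denotes the topological fundamental group.

### Previous results

Keum, Lee and Park [KLP] constructed minimal surfaces of general type with $p_g=0$, $\pi_1=\mathbb Z/2$ and $K^2=1,2,3,4$. The case $K^2=4$ first appeared in H. Park's preprint [Pa]. For $K^2=5$ they obtained only a symplectic 4-manifold, and they pointed out that their method cannot give a complex surface with $K^2\ge5$.

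Simply connected surfaces of general type with $p_g=0$ are likewise known for $K^2\le4$ [Ba, LP1, PPS1]. Szabó's recent examples [Sz] also lie in this range. For $K^2=5$, finite fundamental groups occur among Burniat surfaces and product-quotient surfaces, but these groups are larger; see the survey [BCP].

For simply connected surfaces with $p_g=1$, Reyes and Urzúa [RU1], extending [PPS2], realized all values $1\le K^2\le 9$. In [RU2] they constructed simply connected symplectic manifolds corresponding to $(p_g,K^2)=(0,5),(1,10),(1,11),(1,12)$, and left open whether these have complex structures.

The smoothing constructions stop at these values for a common reason. If $X$ has $r\ge1$ Wahl singularities and $K_X$ is ample, then
$$h^2(T_X)=r+h^1(T_X)+2K_X^2-10\chi(\mathcal O_X)$$
by [RU2, §4]. So the usual smoothing criterion $H^2(T_X)=0$ fails whenever $K_X^2\ge5\chi(\mathcal O_X)$.

### New results

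**Theorem.** *There is a smooth projective surface $S$ with $K_S$ ample and*
$$p_g(S)=q(S)=0,\qquad K_S^2=5,\qquad \pi_1(S)\cong\mathbb Z/2\mathbb Z .$$
*It has an involution whose fixed locus consists of an elliptic curve and five isolated points.*

**Corollary.** *There is a simply connected smooth projective surface with ample canonical class, $p_g=1$ and $K^2=10$. It is homeomorphic but not diffeomorphic to $3\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$.*

To my knowledge, no complex surface with either set of invariants was known. I do not claim that $S$ is diffeomorphic to the symplectic manifold of [KLP].

### Method

We construct a rational surface $V$ with one Wahl singularity, together with a smooth divisor $\Delta$ that avoids the singular point and is divisible by 2 in $\operatorname{Pic}V$. We prove that the pair $(V,\Delta)$ is unobstructed, smooth it, and take the double cover.

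The smoothing technique is that of Lee and Park [LP1]. The idea of smoothing a cover by smoothing its quotient appears in [LP2, PPS2, PSU], and [KLP, §4] proposes looking for an automorphism with no invariant obstructions. The computation of $\pi_1$ uses a neighbourhood argument in the spirit of Nori [No]. The new ingredient is the configuration in §3. All computations can be checked by hand.

## 2. Standard facts

**(F1)** [Wa, KSB] The Wahl singularity $\frac1{n^2}(1,na-1)$ is the quotient of $\{u_1u_2=u_3^n\}$ by $\mu_n$ acting with weights $(1,-1,a)$. Its semiuniversal $\mathbb Q$-Gorenstein deformation is $\{u_1u_2=u_3^n+\tau\}/\mu_n$. The Milnor fibre has fundamental group $\mathbb Z/n$, and the fundamental group $\mathbb Z/n^2$ of the link surjects onto it.

**(F2)** ([LP1, §2]; see also [RU2, §4].) Let $V$ be a projective surface whose only singularity is a Wahl singularity. Let $\rho:\tilde V\to V$ be the minimal resolution, with exceptional curve $C$. Then $\rho_*T_{\tilde V}(-\log C)=T_V$, and the higher direct images vanish. If $H^2(T_V)=0$, then the base $\mathcal D$ of the semiuniversal $\mathbb Q$-Gorenstein deformation of $V$ is smooth. Moreover, the local parameter $\tau:\mathcal D\to\mathbb C$ is a submersion with $\ker d\tau=H^1(T_V)$.

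**(F3)** [FL, Theorem 1.1] Let $\Omega$ be a smooth irreducible variety and $\varphi:\Omega\to\mathbb P^m$ a morphism whose image has dimension at least 2. For a general hyperplane $H$, the preimage $\varphi^{-1}(H)$ is irreducible and $\pi_1(\varphi^{-1}(H))\to\pi_1(\Omega)$ is surjective.

A curve and its strict transforms are denoted by the same letter.

## 3. The singular surface

### 3.1. An elliptic curve on a quadric

Fix $\alpha\in\mathbb C$ with $\alpha+\alpha^{-1}=\frac23$, and put $\lambda=-\alpha^2$. Then
$$\lambda+\lambda^{-1}=\tfrac{14}9,\qquad(\alpha+1)^2=\tfrac83\alpha,\qquad(\alpha-1)^2=-\tfrac43\alpha .$$
On $Q=\mathbb P^1\times\mathbb P^1$, with affine coordinates $(x,y)$, put $g=1-4x-2x^2$ and
$$\begin{aligned}
\beta&=g\,(y+\lambda)(y+\lambda^{-1})+\tfrac49(1+4x)^2y\\
&=g\,(y+1)^2+\tfrac83x(2+3x)\,y\\
&=g\,(y-1)^2+\tfrac43(3-8x)\,y .
\end{aligned}\tag{1}$$
The discriminant of $\beta$ with respect to $y$ is $\frac{32}9x(2+3x)(3-8x)$. As a binary quartic it has four distinct roots, one of them at $\infty$. Hence $B=\{\beta=0\}$ is a smooth elliptic curve of bidegree $(2,2)$.

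Consider the lines
$$A_0=\{x=0\},\quad A_\infty=\{x=\infty\},\quad L_0=\{y=0\},\quad L_\infty=\{y=\infty\},\quad L_\lambda=\{y=-\lambda\},$$
and let $N_4,N_5$ be the two lines forming $\{g=0\}$. From (1) and $g(-\frac14)=\frac{15}8$ we read off the following.

* $B$ is simply tangent to $A_0$ at $p_1=(0,-1)$, to $A_\infty$ at $p_2=(\infty,1)$, and to $L_\lambda$ at $p_3=(-\frac14,-\lambda)$.
* $B$ meets both $N_4+N_5$ and $L_0+L_\infty$ transversally, exactly in the four points $\{g=0\}\times\{0,\infty\}$.

Blow up these four points. Then, for $i=1,2,3$, blow up $p_i$ and the point of $B$ infinitely near to $p_i$. Call the resulting surface $W$.

Over $p_i$ there are a $(-2)$-curve $N_i$ and a $(-1)$-curve $e_i$. The total transforms of $B$ and of its tangent line at $p_i$ both contain $N_i+2e_i$. On $W$ we have
$$K_W\sim-B,\qquad K_W^2=B^2=-2,$$
and the seven lines have become $(-2)$-curves disjoint from $B$. Put
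$$N=N_1+\dots+N_5,\qquad \Delta=B+N,\qquad \Theta=A_0+L_0+A_\infty+L_\infty .$$
The six components of $\Delta$ are disjoint from one another and from the cycle $\Theta$. Computing orders along the exceptional curves gives
$$\operatorname{div}(g\beta)\equiv\Delta \pmod 2,\qquad \operatorname{div}\Big(\frac{\beta}{xy}\Big)=B+N_3+2e_3-\Theta. \tag{2}$$

### 3.2. A nodal curve

The rational function
$$t=\frac{\beta^2}{g\,y\,(y+\lambda)^2}$$
has divisor
$$\operatorname{div}(t)=2(B+N_1+2e_1)-(L_0+L_\infty+2A_\infty+2L_\lambda+N_4+N_5) \tag{3}$$
on $W$. Its zeros and poles are disjoint, so $t:W\to\mathbb P^1$ is a morphism. Let $Z$ be the fibre through the point $z=(0,\alpha)\in A_0$.

**Lemma 1.**

1. *$Z$ is an irreducible rational curve whose only singularity is a node at $z$.*
2. *$A_0$ is simply tangent to one branch of $Z$ at $z$ and transversal to the other. It meets $Z$ in exactly one further point, transversally.*
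3. *$Z$ is disjoint from $\Delta$, $e_1$, $A_\infty$, $L_0$ and $L_\infty$.*
4. *Over $\mathbb P^1\setminus\{0,\infty\}$ there are exactly two reducible fibres. Each has two components. One contains $N_2$ and the other contains $N_3$.*

*Proof.* Contract $e_1$ and then $N_1$. The morphism $t$ descends to the resulting surface $W_0$, which has Euler number 12. The fibre over $\infty$ is connected and has a component of multiplicity one, so all fibres are connected. Since $-2K_{W_0}$ is the class of a fibre, $t$ is a relatively minimal elliptic fibration on $W_0$. By (3), the fibre over $\infty$ has type $\mathrm I_1^*$ and Euler number 7.

Along $A_0$ we have $t(0,y)=(y+1)^4/\big(y(y+\lambda)^2\big)$, so $Z\cdot A_0=4$. Moreover
$$\partial_y\log t\,(0,y)=\frac{y^2+3(\lambda-1)y-\lambda}{y(y+1)(y+\lambda)}=\frac{(y-\alpha)^2}{y(y+1)(y+\lambda)}, \tag{4}$$
$$\partial_x\log t\,(0,y)=-4+\frac{32\,y}{3(y+1)^2}.$$
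Both derivatives vanish at $y=\alpha$. Thus $z$ is a critical point of $t$, and by (4) the local intersection number $(Z\cdot A_0)_z$ is 3. Since $\gcd(3,4)=1$, the fibre $Z$ is not multiple. It is therefore a singular fibre with Euler number at least 1.

The curves $N_2$ and $N_3$ are disjoint from $B$, so they lie in reducible fibres. We compute the values of $t$ on them. With $\xi=1/x$, the linear part of $\xi^2\beta$ at $p_2$ is $-\frac{32}3\xi$. The linear part of $\beta$ at $p_3$ is $\frac{15}8(\lambda^{-1}-\lambda)(y+\lambda)$. Hence
$$t(N_2)=\frac{(32/3)^2}{-2(1+\lambda)^2}=-\frac{16}{\lambda},\qquad
t(N_3)=\frac{15}{8}\cdot\frac{(\lambda^{-1}-\lambda)^2}{-\lambda}=\frac{80}{27\lambda},$$
whereas
$$t(z)=\frac{(\alpha+1)^4}{\alpha^3(1-\alpha)^2}=\frac{16}{3\lambda}.$$
These three values are distinct and different from $0$ and $\infty$. Together with (3), this proves part 3.

The Euler numbers of the fibres are nonnegative and sum to 12. A reducible fibre has Euler number at least 2, with equality only if it has two components. The four fibres found above already contribute at least $7+2+2+1=12$. So equality holds for each of them. This proves part 4 and shows that $Z$ has type $\mathrm I_1$, which is part 1. Part 2 follows from $(Z\cdot A_0)_z=3$ and $Z\cdot A_0=4$. ∎

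### 3.3. The Wahl chain

Blow up $z$, with exceptional curve $E_1$. Then blow up $E_1\cap A_0$, with exceptional curve $E_2$. Call this surface $W'$. Finally blow up $A_0\cap L_\infty$, with exceptional curve $E_3$, to obtain $\tilde V$. We have $K_{\tilde V}^2=-5$.

By Lemma 1, the following curves form a chain $C$ on $\tilde V$, in this order, and $C$ is disjoint from $\Delta$.

| curve | $E_1$ | $Z$ | $A_0$ | $L_0$ | $A_\infty$ | $L_\infty$ |
|---|---|---|---|---|---|---|
| self-intersection | $-2$ | $-5$ | $-5$ | $-2$ | $-2$ | $-3$ |

We shall use four $(-1)$-curves. Their intersections with $C+\Delta$ are exactly these:

* $E_2$ meets $E_1$, $Z$ and $A_0$ once each.
* $E_3$ meets $A_0$ and $L_\infty$ once each.
* $e_1$ meets $A_0$, $B$ and $N_1$ once each.
* $e_3$ meets $B$ and $N_3$ once each, and $e_3\cdot Z=2$ by (3).

The continued fraction of the chain is
$$[2,5,5,2,2,3]=\frac{256}{143}=\frac{16^2}{16\cdot9-1}.$$
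By [Ar], contracting $C$ gives a morphism $\rho:\tilde V\to V$ to a projective surface with one Wahl singularity, with $(n,a)=(16,9)$. Intersecting with the components of $C$ shows that
$$\rho^*K_V=K_{\tilde V}+\tfrac1{16}\big(7E_1+14Z+15A_0+13L_0+11A_\infty+9L_\infty\big).\tag{5}$$
Thus $K_V^2=-5+\frac1{16}(42+45+9)=1$. Since $V$ is a rational surface with a rational singularity, $H^1(\mathcal O_V)=H^2(\mathcal O_V)=0$.

By (2), $\mathcal O_{\tilde V}(\Delta)$ has a square root. It has degree zero on every component of $C$. As the singularity is rational, it descends to a line bundle $\mathcal L$ on $V$ with $\mathcal L^{2}\cong\mathcal O_V(\Delta)$.

Let $Y\to V$ and $\tilde Y\to\tilde V$ be the corresponding double covers branched along $\Delta$. Their function field is given by
$$w^2=g\beta .$$
This is a smooth conic over $\mathbb C(x)$, so the smooth surface $\tilde Y$ is rational. The chain $C$ lifts to two disjoint copies $C'$ and $C''$. Contracting them gives $Y$, which has two Wahl singularities.

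The reduced preimages of $N_1,\dots,N_5$ are disjoint $(-1)$-curves. Let $\tilde Y\to\tilde X$ and $Y\to X$ be their contractions. The surface $S$ will be a smoothing of $X$.

## 4. Positivity

Put $P=K_V+\frac12B$. Since $K_V\cdot B=2$ and $B^2=-2$, we have $P^2=\frac52$.

**Proposition 2.** *The divisor $P$ is nef, and the only irreducible curves on which it has degree zero are $N_1,\dots,N_5$. Consequently $P-\varepsilon N$ is ample for small rational $\varepsilon>0$.*

*Proof.* By (2), we have $2K_W+B\sim N_3+2e_3-\Theta$ on $W$. The total transform of $\Theta$ on $\tilde V$ is $\Theta+E_1+2E_2+2E_3$, and $K_{\tilde V/W}=E_1+2E_2+E_3$. Combining this with (5) gives
$$\rho^*P\sim_{\mathbb Q}\tfrac12N_3+e_3+E_2+\tfrac1{16}\big(15E_1+14Z+7A_0+5L_0+3A_\infty+L_\infty\big).\tag{6}$$
This divisor is effective. It has degree zero on the components of $C$ and of $N$, and
$$\rho^*P\cdot e_3=\tfrac12-1+\tfrac{28}{16}=\tfrac54,\qquad \rho^*P\cdot E_2=-1+\tfrac{36}{16}=\tfrac54 .$$
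So it is nef.

Let $\Gamma\subset\tilde V$ be an irreducible curve with $\rho^*P\cdot\Gamma=0$ that is not a component of (6). Then $\Gamma$ is disjoint from the support of (6), and $\Gamma^2<0$ by the Hodge index theorem. That support contains $Z\cup E_1\cup E_2$, which is a whole fibre of $t$ on $\tilde V$. So $\Gamma$ is a component of another reducible fibre. There are three cases.

* In the fibre over $0$, the curve $B$ meets $e_3$ and $e_1$ meets $A_0$. So $\Gamma=N_1$.
* In the fibre over $\infty$, both $L_\lambda$ and $E_3$ meet $A_0$. So $\Gamma=N_4$ or $N_5$.
* In the fibre containing $N_i$, for $i=2,3$, the other component meets $A_0$, because the fibre does and $N_i$ does not. So $\Gamma=N_i$.

This proves the first assertion. Contract the $N_i$ to nodes. By the Nakai–Moishezon criterion, $P$ is the pull-back of an ample $\mathbb Q$-divisor under this contraction. Since $-N$ is relatively ample, the second assertion follows. ∎

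## 5. The pair $(V,\Delta)$ is unobstructed

**Proposition 3.** $H^2\big(\tilde V,T_{\tilde V}(-\log(\Delta+C))\big)=0$.

We use the following observation twice.

(∗) *Let $f:U'\to U$ be a birational morphism of smooth projective surfaces. Let $D\subset U'$ be a reduced curve such that $D$ and $f_*D$ have at most nodes. If $H^2(T_U(-\log f_*D))=0$, then $H^2(T_{U'}(-\log D))=0$.*

Indeed, a section of $\Omega^1_{U'}(\log D)\otimes K_{U'}$ gives a section of the locally free sheaf $\Omega^1_U(\log f_*D)\otimes K_U$ outside finitely many points. This section extends to $U$. Serre duality then gives (∗).

*Proof of Proposition 3.* **Step 1: the configuration without $A_0$.** On $W$, put
$$G=\Delta+Z+L_0+A_\infty+L_\infty .$$
Since $K_W\sim-B$, the dual of $H^2(T_W(-\log G))$ is
$$H^0\big(\Omega^1_W(\log G)(-B)\big)\subset H^0\big(\Omega^1_W(\log(G-B))\big).$$
The nine components of $G-B$ are numerically independent. Indeed, $N_1,\dots,N_5,L_0,A_\infty,L_\infty$ have a negative definite intersection matrix, while $Z$ is orthogonal to them and numerically nontrivial. The residue sequence and $H^0(\Omega^1_W)=0$ therefore show that the space on the right is zero.

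Let $G'\subset W'$ be the strict transform of $G$ together with $E_1$. By (∗), $H^2(T_{W'}(-\log G'))=0$.

The divisor $G'+A_0$ has simple normal crossings, and $A_0^2=-4$ on $W'$. Writing $\mathcal N$ for the normal bundle of $A_0$ in $W'$, we have $h^1(\mathcal N)=3$ and an exact sequence
$$0\to T_{W'}(-\log(G'+A_0))\to T_{W'}(-\log G')\to\mathcal N\to0 .$$
It suffices to prove that
$$\delta:H^1(T_{W'}(-\log G'))\longrightarrow H^1(\mathcal N)$$
is surjective. For then $H^2(T_{W'}(-\log(G'+A_0)))=0$, and (∗) applied to $\tilde V\to W'$ proves the proposition.

**Step 2: a three-parameter deformation of $(W',G')$.** Let $s=(l,c,d)$ vary near $(\lambda,-4,-1)$. Put $m=l+l^{-1}$ and
$$g_s=\frac4{9(2-m)}+cx-\frac{64}{9(2+m)}x^2,$$
$$\beta_s=g_s\,(y+l)(y+l^{-1})+\tfrac49(1+4x)^2y,\qquad t_s=\frac{\beta_s^2}{g_s\,y\,(y+l)^2}.$$
At the base point these are $g$, $\beta$ and $t$. For every $s$:

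* $\beta_s(0,y)=g_s(0)(y+1)^2$;
* the coefficient of $x^2$ in $\beta_s$ is a constant multiple of $(y-1)^2$;
* $\beta_s(x,-l)=-\frac49\,l\,(1+4x)^2$.

So the construction of $W$ can be repeated with $B_s=\{\beta_s=0\}$. We make one change: in place of $p_1$ we use the nearby point $p_1(s)\in B_s$ with $y$-coordinate $d$. This is possible because $\partial_x\beta(p_1)=-\frac{16}3\ne0$. Formula (3) does not involve $A_0$, and it remains valid for $t_s$.

The nondegenerate critical point $z$ of $t$ moves holomorphically to a nondegenerate critical point $z(s)$ of $t_s$. Let $Z_s$ be the fibre of $t_s$ through $z(s)$. Its two branches at $z(s)$ vary holomorphically with $s$. Blow up $z(s)$, and then the infinitely near point on the branch that is tangent to $A_0$ at the base point.

We obtain a deformation of the normal crossing pair $(W',G')$, with Kodaira–Spencer map
$$\kappa:\mathbb C^3\to H^1(T_{W'}(-\log G')).$$
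On its total space, $\beta_s$ vanishes to order 2 along the family of curves $e_1$. Likewise $t_s-t_s(z(s))$ vanishes to order 3 along the family of curves $E_2$.

**Step 3: $\delta\circ\kappa$ is injective.** For $v=(\dot l,\dot c,\dot d)$, the class $\delta\kappa(v)$ is the obstruction to extending $A_0$ to first order in the direction $v$. Suppose that it vanishes. Work over $R=\mathbb C[\epsilon]/(\epsilon^2)$, with $s=(\lambda,-4,-1)+\epsilon v$.

The extension $\mathcal A$ of $A_0$ maps isomorphically onto a first-order deformation of the line $A_0\subset Q$. This deformation has equation $x=b\epsilon$ for some $b\in\mathbb C$. The curve $\mathcal A$ meets the families $e_1$ and $E_2$ transversally, in $R$-points lying over $p_1(s)$ and $z(s)$. Hence $z(s)=(b\epsilon,y_0)$ for some $y_0\in R$. In the respective local rings, the vanishing orders in Step 2 give
$$(y-d)^2\ \big|\ \beta_s(b\epsilon,y),\qquad (y-y_0)^3\ \big|\ t_s(b\epsilon,y)-t_s(z(s)).\tag{7}$$

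We have $\beta_s(b\epsilon,y)=g_s(0)(y+1)^2+b\epsilon\,\partial_x\beta(0,y)$. Evaluating at $y=d=-1+\dot d\epsilon$ gives $b=0$. Differentiating in $y$ and evaluating at $y=d$ then gives $\dot d=0$.

The second condition in (7) now shows that $(y-y_0)^2$ divides $\partial_y\log t_s(0,y)$. As in (4), this means that
$$y^2+3(l-1)y-l=(y-y_0)^2 .$$
So the discriminant $9l^2-14l+9$ vanishes in $R$. Since $\lambda$ is a simple root of this polynomial, $\dot l=0$. It follows that $y_0=\frac32(1-\lambda)=\alpha$.

Finally, $z(s)=(0,\alpha)$ is a critical point of $t_s$. Using $l=\lambda$, we get
$$0=\partial_x\log t_s(0,\alpha)=2\cdot\frac{\big(\frac{20}9c+\frac{32}9\big)\alpha}{\frac83\alpha}-c=\tfrac23(c+4).$$
Hence $\dot c=0$, and $v=0$.

Thus $\delta\circ\kappa$ is an injective map between spaces of dimension 3, so $\delta$ is surjective. ∎

**Proposition 4.** *There is a $\mathbb Q$-Gorenstein smoothing $\mathcal V\to\mathbb D$ of $V$ over a disc such that $\Delta$ extends to a divisor smooth over $\mathbb D$. The cover $Y\to V$ extends to a double cover $\mathcal Y\to\mathcal V$ branched along this divisor.*

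*Proof.* By Proposition 3 and (F2), $H^2(V,T_V(-\log\Delta))=0$. The exact sequence
$$0\to T_V(-\log\Delta)\to T_V\to\mathcal O_\Delta(\Delta)\to0$$
shows that $H^2(T_V)=0$ and that $H^1(T_V)\to H^1(\mathcal O_\Delta(\Delta))$ is surjective. Let $\tau:\mathcal D\to\mathbb C$ be as in (F2).

The components of $\Delta$ are disjoint and have negative self-intersection, so $H^0(\mathcal O_\Delta(\Delta))=0$. By the deformation theory of Cartier divisors [Ko, §I.2], the germ at $[\Delta]$ of the relative Hilbert scheme is a subgerm $\mathcal D'\subset\mathcal D$ defined by at most $h^1(\mathcal O_\Delta(\Delta))$ equations. Its tangent space is the kernel of the first-order obstruction map
$$T_0\mathcal D\to H^1(\mathcal O_\Delta(\Delta)).$$
This map is already surjective on $H^1(T_V)=\ker d\tau$. Hence $\mathcal D'$ is smooth and $\tau|_{\mathcal D'}$ is a submersion. Choose a small disc $\mathbb D\subset\mathcal D'$ with coordinate $\tau$. The family over $\mathbb D$ is the required smoothing.

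After shrinking $\mathbb D$, the space $\mathcal V$ retracts onto $V$, and $H^1(\mathcal O_{\mathcal V})=H^2(\mathcal O_{\mathcal V})=0$. The exponential sequence gives $\operatorname{Pic}\mathcal V\cong\operatorname{Pic}V$. So $\mathcal L$ extends to a square root of the line bundle of the extended divisor, and this square root defines $\mathcal Y$. ∎

## 6. The fundamental group of the smooth locus

Let $X^0=\tilde X\setminus(C'\cup C'')$, which is the smooth locus of $X$.

**Proposition 5.** $\pi_1(X^0)\cong\mathbb Z/2$.

*Proof.* **Step 1: three curves joining the chains.** We mark the components of $C'$ and $C''$ with one and two primes respectively.

The cover of $e_1$ is branched at its two intersections with $\Delta$. It gives a smooth rational curve $e\subset\tilde X$. This curve meets $C'\cup C''$ transversally in two points, one on $A_0'$ and one on $A_0''$.

The curve $E_3$ is disjoint from $\Delta$, so it splits into two curves $E_3'$ and $E_3''$. To see how they meet the chains, we follow a square root $w$ of $g\beta$ along $C$. By (1), we may label the chains so that
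$$w=y+1\ \text{ on }A_0',\qquad w=g\ \text{ on }L_0',\qquad \frac w{x^2}=2(y-1)\ \text{ on }A_\infty',\qquad \frac wy=-g\ \text{ on }L_\infty' .$$
These choices agree at the corners $(0,0)$, $(\infty,0)$ and $(\infty,\infty)$. At the remaining corner $(0,\infty)$, the function $w/y$ equals $1$ on $A_0'$ and $-1$ on $L_\infty'$. So these two curves lie on different sheets over that corner. After relabelling, $E_3'$ joins $A_0'$ to $L_\infty''$, and $E_3''$ joins $A_0''$ to $L_\infty'$.

Put
$$\Gamma=C'\cup C''\cup e\cup E_3'\cup E_3''.$$
This is a connected curve with simple normal crossings. Let $U$ be an open regular neighbourhood of $\Gamma$ in $\tilde X$, and let $U^0=U\cap X^0$.

**Step 2: $\pi_1(U^0)\to\pi_1(X^0)$ is surjective.** On $\tilde V$, consider the effective divisor
$$128N_1+256e_1+256E_3+15E_1+30Z+135A_0+133L_0+131A_\infty+129L_\infty .$$
It has degree $0$ on all components of $C$ and $N$, degree $7$ on $e_1$, and degree $8$ on $E_3$. So it is nef and big. Its pull-back to $\tilde Y$ descends to a nef and big effective divisor $\Lambda$ on $\tilde X$ with support $\Gamma$.

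For large $k$, the system $|k\Lambda|$ defines a morphism on $\Omega=\tilde X\setminus\Gamma$ with two-dimensional image. Since $\tilde X\setminus U$ is compact, every member of $|k\Lambda|$ close enough to $k\Lambda$ lies in $U$. Choose such a member $D$ that is also general in the sense of (F3). Then
$$\pi_1(D\cap\Omega)\to\pi_1(\Omega)\to\pi_1(X^0)$$
is a composition of surjections, and it factors through $\pi_1(U^0)$.

**Step 3: $\pi_1(X^0)$ has order at most 2.** A punctured neighbourhood of $C'$ has fundamental group $\mathbb Z/256$, generated by a meridian $\mu$ of $E_1'$. In a chain with self-intersections $-b_i$, the meridians satisfy $\mu_{i-1}\mu_{i+1}=\mu_i^{b_i}$ [Mu]. So the meridians of the six components of $C'$ are
$$\mu,\quad \mu^2,\quad \mu^9,\quad \mu^{43},\quad \mu^{77},\quad \mu^{111}.$$
Let $\nu$ be the corresponding generator for $C''$.

Up to homotopy, $U^0$ consists of the two punctured neighbourhoods and three cylinders, namely the twice punctured spheres $e$, $E_3'$ and $E_3''$. By van Kampen's theorem, $\pi_1(U^0)$ is generated by $\mu$, $\nu$ and two further elements $k_1,k_2$, with
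$$\mu^{256}=\nu^{256}=1,\qquad \mu^9=\nu^{-9},\qquad k_1\mu^9k_1^{-1}=\nu^{-111},\qquad k_2\nu^9k_2^{-1}=\mu^{-111}.$$
Since $9$ and $111$ are prime to $256$, we get $\nu=\mu^{-1}$, and the subgroup $\langle\mu\rangle$ is normal.

By Step 2, the image of $\langle\mu\rangle$ is normal in $\pi_1(X^0)$. It contains a meridian of every component of $C'\cup C''$, so it contains the kernel of $\pi_1(X^0)\to\pi_1(\tilde X)$. But $\tilde X$ is rational and hence simply connected. Therefore $\pi_1(X^0)$ is cyclic, generated by $\mu$.

The relation involving $k_1$ now reads $\mu^{9}=\mu^{111}$. Since $\gcd(102,256)=2$, we conclude that $\mu^2=1$.

**Step 4: $\pi_1(X^0)$ is nontrivial.** On $\tilde V$,
$$\operatorname{div}(xyg)\equiv E_1+A_0+L_0+A_\infty+L_\infty+N_1+N_2+N_4+N_5\pmod 2 .$$
The curves $N_i$ lie in the branch locus of $\tilde Y\to\tilde V$. So all coefficients of the divisor of $xyg$ on $X^0$ are even, and $\sqrt{xyg}$ defines an étale double cover of $X^0$. This cover is connected, because $xyg$ has odd order along $A_0'$ and hence is not a square. ∎

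## 7. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Take the families of Proposition 4 and a small $\tau\ne0$. Then $\pi:Y_\tau\to V_\tau$ is a double cover of smooth surfaces. It is branched along an elliptic curve $B_\tau$ and five $(-2)$-curves, whose sum we denote by $N_\tau$.

Let $f:Y_\tau\to S$ contract the five $(-1)$-curves over $N_\tau$. The covering involution descends to $S$, where it fixes an elliptic curve and five isolated points. With $P_\tau=K_{V_\tau}+\frac12B_\tau$, the canonical bundle formula for double covers gives
$$f^*K_S\sim_{\mathbb Q}\pi^*P_\tau .$$

*The canonical class.* Since $K_{\mathcal V}$ is $\mathbb Q$-Cartier, $P_\tau^2=P^2$. Hence $K_S^2=2P^2=5$.

Ampleness is an open condition, so $P_\tau-\varepsilon N_\tau$ is ample by Proposition 2. In particular $V_\tau$ and $S$ are projective. Also, $P_\tau$ has positive degree on every irreducible curve not contained in $N_\tau$. So $K_S$ has positive degree on every curve of $S$, and it is ample by the Nakai–Moishezon criterion.

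*The invariants $p_g$ and $q$.* The surface $Y$ is rational with rational singularities, so $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$. By semicontinuity the same holds for $Y_\tau$. Thus $q(S)=p_g(S)=0$.

*The fundamental group.* The smooth locus of $Y$ is the blow-up of $X^0$ at five points. By Proposition 5, its fundamental group is $\mathbb Z/2$.

The cover $\mathcal Y\to\mathcal V$ is étale near the two singular points of $Y$. So $Y_\tau$ is obtained topologically from $Y$ by replacing a neighbourhood of each singular point with the Milnor fibre of (F1), for $n=16$. By van Kampen's theorem, this imposes exactly the relations $\mu^{16}=\nu^{16}=1$. These already hold in $\mathbb Z/2$. Hence
$$\pi_1(S)\cong\pi_1(Y_\tau)\cong\mathbb Z/2 . \qquad∎$$

*Proof of the Corollary.* The universal cover $\tilde S\to S$ has degree 2. So $K_{\tilde S}$ is ample, $K_{\tilde S}^2=10$ and $\chi(\mathcal O_{\tilde S})=2$. Since $\tilde S$ is simply connected, $q=0$ and $p_g=1$.

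Noether's formula gives $c_2=14$, so $(b_2^+,b_2^-)=(3,9)$. The signature $-6$ is not divisible by 8, so the intersection form is odd. By Freedman's theorem [Fr], $\tilde S$ is homeomorphic to $3\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$. By Donaldson's theorem [Do], a simply connected projective surface is not a smooth connected sum of two manifolds with $b_2^+>0$. So the two manifolds are not diffeomorphic. ∎
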